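\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
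\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lrg}{\mathrm{lg}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\SL}{\operatorname{SL}}

\title[Schur--Weyl Duality and Modules of Polynomial Growth]{Schur--Weyl Duality and the Simple Modules of Polynomial Growth for $\mathfrak{sl}_n(A)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
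Let $A$ be any finitely generated unital associative $\C$-algebra and let $n\geq 3$. We show that a mixed Schur--Weyl functor produces every simple $\fsl_n(A)$-module of finite Gelfand--Kirillov dimension. These modules are in bijection with the nondegenerate simple modules of finite Gelfand--Kirillov dimension for the algebras $(S_p\wr A)\otimes(S_q\wr A^{\op})\otimes U(\fsl_n(A))$ on which $\fsl_n(A)$ acts through a finite-dimensional quotient. No weight decomposition is assumed and no bound relates $p$, $q$ and $n$. Examples show that polynomial growth cannot be weakened to subexponential growth.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The Lie algebras $\fsl_n(A)$, for $A$ an associative algebra, include the current, loop and map algebras of type A and the Lie algebras of matrix differential operators. For $n\geq4$ they are, up to central isogeny, all the Lie algebras graded by the root system $\mathrm{A}_{n-1}$ \cite{BM}. Grimley and Kujawa \cite{GK}, unifying earlier results such as \cite{CGLMUW}, identified the modules for the wreath product $S_d\wr A$ with a class of polynomial $\gl_n(A)$-modules of degree $d$, provided that $n\geq d+1$. This raises the question of how much of the representation theory of $\fsl_n(A)$ comes from wreath products.

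The existing classifications start from a weight decomposition. For commutative $A$, the simple finite-dimensional modules are described in \cite{CFK,NSS} and the simple weight modules with finite multiplicities in \cite{Lau}. For general $A$, Manning, Neher and Salmasian \cite{MNS}, building on work of Seligman \cite{Sel}, attach to each dominant weight an algebra which controls the integrable modules bounded by that weight. They express it through symmetric tensors when the weight has totally disconnected support. For quantum tori, integrable modules with finite multiplicities are classified in \cite{QT}. On the side of growth, Biswal and Sierra \cite{BS} proved that the proper quotients of the enveloping algebra of a loop algebra have finite Gelfand--Kirillov dimension; see also \cite{PS}.

In this paper we assume only that a simple module has polynomial growth. We show that it then comes from wreath products and a finite-dimensional Lie algebra, in exactly one way.

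\subsection{Main Result}
Let $A$ be a finitely generated unital associative $\C$-algebra, let $n\geq3$, and put $L=\fsl_n(A)$. For $p,q\geq0$ let
\[
W_{p,q}=(S_p\wr A)\otimes(S_q\wr A^{\op}).
\]
A \emph{$(p,q)$-module} is a $W_{p,q}$-module $N$ with a commuting action of $L$ that factors through a finite-dimensional Lie algebra. It is \emph{nondegenerate} if $I^{\otimes(p+q)}N\neq0$ for every ideal $I\subseteq A$ of finite codimension.

Let $V$ and $V'$ be the spaces of columns and rows of length $n$ over $A$, and set
\[
F_{p,q}(N)=\bigl(V^{\otimes p}\otimes V'^{\otimes q}\bigr)\otimes_{W_{p,q}}N .
\]
Here $L$ acts in two commuting ways, on the tensors and on $N$. If $N$ is simple and nondegenerate, then $F_{p,q}(N)$ has a distinguished simple $L\times L$-subquotient $T_{p,q}(N)$, of highest weight $p\varepsilon_1-q\varepsilon_n$ for the first action. We let $L$ act on it diagonally.

\begin{theorem*}
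The assignment $(p,q,N)\mapsto T_{p,q}(N)$ is a bijection between the isomorphism classes of
\begin{enumerate}
\item simple nondegenerate $(p,q)$-modules of finite Gelfand--Kirillov dimension, for all $p,q\geq0$, and
\item simple $\fsl_n(A)$-modules of finite Gelfand--Kirillov dimension.
\end{enumerate}
It preserves Gelfand--Kirillov dimension.
\end{theorem*}

If $A$ has no nonzero finite-dimensional modules, the objects in (1) are just the simple $W_{p,q}$-modules of finite Gelfand--Kirillov dimension, so the answer is the same for all $n\geq3$. If $A$ satisfies a polynomial identity, only $p=q=0$ occurs. For free algebras, group algebras and enveloping algebras, both ingredients can be present in one module.

The main difficulty is that polynomial growth only gives relations which hold on a finite-dimensional piece of a module. Section~\ref{S:bounded} shows that certain relations hold everywhere once they hold on a piece of polynomial radius. This rests on a bound for the top degree of a local Weyl module, which we deduce from Razmyslov's quadratic bound in the Nagata--Higman theorem. Section~\ref{S:ideal} uses it to find an ideal $I$ of finite codimension whose root spaces act nilpotently on a given simple module. Section~\ref{S:SW} reconstructs $N$ from such an ideal.

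Several ideas are borrowed. The identity \eqref{E:gauss} is a form of Garland's \cite{Gar}, and its use for Weyl modules follows \cite{CP}. Nil theorems were applied to Weyl modules by Lau and Mathieu \cite{LM}. Lemma~\ref{L:hankel} adapts Joseph's proof of Bernstein's inequality, and the handling of minors in Theorem~\ref{T:bounded} is modelled on the Razmyslov--Zubrilin trace argument \cite{Zub}. The module $H$ of Section~\ref{SS:ideal} imitates Malgrange's graph embedding \cite{Mal}. Splitting off inner derivations in a Martindale ring of quotients is a standard method \cite{Kh,Pas}, as is the passage from multiplicative polynomial maps to symmetric tensors \cite{Roby}.

\subsection{Future Directions}
We treat ordinary algebras over $\C$, and the derived algebra $\fsl_n(A)$ of $\gl_n(A)$. The superalgebras allowed in \cite{GK} are not covered, since Sections~\ref{SS:hankel} and~\ref{SS:lifting} use determinants and unique factorization. The proof also needs a third matrix index, which leaves $n=2$ open. It would be interesting to settle these cases and to find the analogue for other root-graded Lie algebras.

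\section{Preliminaries}

\subsection{Notation and Conventions}
The algebra $A$ and the integer $n\geq3$ are as in the introduction. The ground field is $\C$, except that Sections~\ref{S:bounded} and~\ref{S:ideal} also use an extension field $K$. Ideals are two-sided, and \emph{cofinite} means of finite codimension. For a subspace $X$ of an algebra, $X^m$ is the span of the products of $m$ elements of $X$. Products of elements of a Lie algebra are taken in the enveloping algebra unless we speak of matrix products. We use freely Dixmier's lemma: a simple module of countable dimension over $\C$ has only scalar endomorphisms.

\begin{lemma}\label{L:cofinite}
A cofinite ideal $I$ in a finitely generated algebra $A$ over a field is finitely generated as a nonunital algebra. Hence all its powers are cofinite.
\end{lemma}

\begin{proof}
Choose a finite-dimensional generating subspace $X\ni1$ with $A=X+I$, and a finite-dimensional $Y\subseteq I$ with $X^2\subseteq X+Y$. Let $I'$ be the nonunital subalgebra generated by $XYX$. Then $X+I'$ is a subalgebra, so it equals $A$, and $I=I'+(X\cap I)$.
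\end{proof}

Write $\Gamma^m(A)\subseteq A^{\otimes m}$ for the algebra of symmetric tensors. It is spanned by the elements $a^{\otimes m}$. Let $a^{(i)}$ be the tensor with $a$ in position $i$ and $1$ elsewhere, let $\sym(a)=\sum_ia^{(i)}$, and let $e_j(a)$ be the $j$th elementary symmetric polynomial in the $a^{(i)}$. By Newton's identities, $a^{\otimes m}$ is a polynomial in the $\sym(a^j)$, $j\geq1$. If $I$ is an ideal of $A$, then $\Gamma^m(I)$ is an ideal of $\Gamma^m(A)$. Expanding $\prod_i(a^{(1)}-a^{(i)})=0$ gives
\begin{equation}\label{E:CH}
\sum_{j=0}^m(-1)^j(a^j)^{(1)}e_{m-j}(a)=0 .
\end{equation}

\subsection{Results from Ring Theory}
We need the following published results.

\begin{theorem}\label{T:quoted}\leavevmode
\begin{enumerate}
\item \textup{(Razmyslov \cite{Raz})} If a nonunital algebra over a field of characteristic zero satisfies $a^m=0$ for all $a$, then every product of $m^2$ elements vanishes.
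\item \textup{(Kaplansky \cite{Kap})} A finitely generated $\C$-algebra whose elements are algebraic of bounded degree is finite-dimensional.
\item \textup{(Martindale; see \cite[Chapter 2]{BMM})} Let $R$ be a prime $\C$-algebra and $Q\supseteq R$ its symmetric ring of quotients. For $u\in Q$ there is a nonzero ideal $\fc\subseteq R$ with $u\fc+\fc u\subseteq R$. If $u,u'\in Q$ and the ideal $\fc\subseteq R$ are nonzero, then $u\fc u'\neq0$. The centralizer of $R$ in $Q$ is the center of $Q$ and is a field. If $\sum_iu_iru_i'=0$ for all $r\in R$ and the $u_i'$ are linearly independent over the center, then all $u_i$ vanish.
\item \textup{(Kharchenko \cite{Kh}; see also \cite{Grz})} In the setting of (3), every nilpotent derivation of $R$ has the form $r\mapsto[u,r]$ with $u\in Q$.
\end{enumerate}
\end{theorem}

The next lemma is also standard.

\begin{lemma}\label{L:independent}
Let $N$ be a space of countable dimension which is simple over the algebra generated by commuting unital subalgebras $B,C\subseteq\End_\C(N)$. Then $B$ is prime and $B\otimes C\to\End_\C(N)$ is injective. For any field $K\supseteq\C$, every nonzero ideal of $B\otimes K$ meets $B$ nontrivially.
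\end{lemma}

\begin{proof}
Let $C'$ be $C$ or $K$, and let $\sum_ib_i\otimes c_i$ be a nonzero element of least length in an ideal of $B\otimes C'$. By minimality, $b_1wb_i=b_iwb_1$ for all $w\in B$, and hence for all $w\in BC$. Choose $y\in N$ with $b_1y\neq0$. If $b_iy\notin\C b_1y$, the density theorem gives $w$ with $wb_1y=0$ and $wb_iy=y$, a contradiction. So $b_iy=tb_1y$ for a scalar $t$. Then $(b_i-tb_1)wb_1y=0$ for all $w$, whence $b_i=tb_1$. Thus every nonzero ideal of $B\otimes C'$ contains some $b\otimes c\neq0$. This proves the last assertion. The others follow because $BC$ is primitive, hence prime.
\end{proof}

Let $\cA$ be a free nonunital $K$-algebra on finitely many letters, graded by word length, and let $\cA^1=K\oplus\cA$.

\begin{lemma}\label{L:generation}
As a left or as a right $\Gamma^k(\cA^1)$-module, $(\cA^1)^{\otimes k}$ is generated by the tensor products of words of lengths less than $k^2$.
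\end{lemma}

\begin{proof}
Let $\fr$ be the right ideal generated by the symmetric tensors of positive degree, and let $J=\{a\in\cA\mid a^{(1)}\in\fr\}$. This is a right ideal. It is two-sided because $(ba)^{(1)}=(ab)^{(1)}+[\sym(b),a^{(1)}]$. By \eqref{E:CH} it contains $a^k$ for all $a\in\cA$, so it contains $\cA^{k^2}$ by Theorem~\ref{T:quoted}(1). As $\fr$ is $S_k$-stable, it contains every tensor product of words in which some word has length at least $k^2$. Induction on degree gives the claim for the left module. The other case is symmetric.
\end{proof}

\subsection{Lie Algebras}\label{SS:Lie}
We have $L=\{X\in\gl_n(A)\mid\tr X\in[A,A]\}$. For a scalar matrix $x$ and $a\in A$, write $x(a)=x\otimes a$. The \emph{root vectors} $E_{ij}(a)$, $i\neq j$, generate $L$. The relation $[E_{ik}(a),E_{kj}(b)]=E_{ij}(ab)$, for distinct $i,j,k$, shows that $L$ is perfect and finitely generated. Write $L=\fn_-(A)\oplus\fh(A)\oplus\fn_+(A)$ for the triangular decomposition, and put $\fu(I)=\bigoplus_{j\geq2}E_{1j}(I)$.

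Let $\cO$ be the $\SL_n(\C)$-orbit of $E_{1n}$. Let $G\supseteq\SL_n(\C)$ be the group generated by the matrices $1+E_{ij}(a)$, $i\neq j$. It acts on $L$ by conjugation. Its generators act as $\exp\ad E_{ij}(a)$, so it preserves all ideals of $L$ and of $U(L)$.

For an ideal $I\subseteq A$, let
\[
L(I)=\{X\in\gl_n(I)\mid\tr X\in[I,A]\}.
\]
This is the ideal of $L$ generated by $E_{12}(I)$, and it is cofinite if $I$ is. Every cofinite ideal $\fk\subseteq L$ contains $L(I)$ for the cofinite ideal $I=\{a\mid E_{12}(a)\in\fk\}$.

A \emph{cyclic cocycle} is an antisymmetric bilinear form $\varphi$ on $A$ with $\varphi(ab,c)+\varphi(bc,a)+\varphi(ca,b)=0$. It satisfies $\varphi(1,a)=0$ and $\varphi(a^i,a^j)=0$. It defines a $2$-cocycle
\[
\omega_\varphi(X,Y)=\sum_{i,j}\varphi(X_{ij},Y_{ji})
\]
on $\gl_n(A)$. Every scalar $2$-cocycle on $L$ is cohomologous to some $\omega_\varphi$; see \cite{KL}, and \cite{GS} for $n=3,4$.

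For commuting $a,b$ and $i\neq j$, the Gauss decomposition of a $2\times2$ matrix gives
\begin{equation}\label{E:gauss}
\exp E_{ij}(a)\,\exp E_{ji}(b)=\exp E_{ji}\Bigl(\frac b{1+ab}\Bigr)\,\exp\bigl((E_{ii}-E_{jj})(\log(1+ab))\bigr)\,\exp E_{ij}\Bigl(\frac a{1+ab}\Bigr).
\end{equation}
This is an identity of power series over $U(L)$ once $a$ and $b$ are multiplied by formal variables.

\subsection{Examples}\label{SS:examples}
Weyl algebras, generic quantum tori and all other infinite-dimensional simple algebras have no proper cofinite ideals. Commutative algebras and free algebras have continuous families of them.

If $A'$ is a free algebra, then $HC_1(A')=0$, so every central extension of $\fsl_n(A')$ splits. A surjection $A'\to A$ therefore induces a surjection from $\fsl_n(A')$ onto any perfect central extension of $L$. In this way our results also apply to the derived affine and toroidal Lie algebras of type $\mathrm{A}_{n-1}$, and to Steinberg Lie algebras.

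\subsection{Representations}\label{SS:reps}
Let $M$ be generated by $v$ over a finitely generated algebra. Let $M_r$ be spanned by the vectors obtained from $v$ by applying at most $r$ generators. Then $\GK M=\limsup_r\log_r\dim M_r$, which is independent of the choices. We say that $M$ has \emph{polynomial growth} if this is finite.

An $L$-module is \emph{bounded} if it is a sum of finite-dimensional $\fsl_n(\C)$-modules and has finitely many weights. Suppose $M$ is bounded and is simple over $U(L)\otimes C$ for some algebra $C$. By the PBW theorem, $M$ has a highest weight $\lambda$, the space $M_\lambda$ is simple over $U(\fh(A))\otimes C$, and $M$ is the unique simple quotient of the module induced from $M_\lambda$. The same holds for $\gl_n(A)$ and for the central extensions defined by $\omega_\varphi$.

A property holds at a \emph{very general} point of an irreducible complex variety if it holds off countably many proper closed subsets. Such points exist because $\C$ is uncountable.

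\begin{lemma}\label{L:dichotomy}\leavevmode
\begin{enumerate}
\item Let $x\in\cO$ and let $f$ lie in the commutative subalgebra of $U(L)$ generated by $x(A)$. On a simple $L$-module, $f$ is either injective or locally nilpotent.
\item Let $t\mapsto f_t$ be a regular map from an irreducible complex variety to a finite-dimensional space of operators, and let $v$ be a vector. Either there is $m$ with $f_t^mv=0$ for all $t$, or for very general $t$ no power of $f_t$ kills $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $x^2=0$, any product of three operators $\ad x(a)$ kills $L$. So any product of $2j+1$ of them kills $L^j\subseteq U(L)$. The left and right multiplications by $x(A)$ generate a commutative algebra, in which $\ad f$ lies in the ideal generated by the $\ad x(a)$. Hence $\ad f$ is locally nilpotent on $U(L)$, and the vectors killed by a power of $f$ form a submodule.

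(2) For each $m$ the condition $f_t^mv=0$ is closed.
\end{proof}

\subsection{The Schur--Weyl Functor}\label{SS:functor}
The wreath product $S_p\wr A$ is $A^{\otimes p}\rtimes S_p$. The Lie algebra $\gl_n(A)$ acts on $V$ by left multiplication and on $V'$ by $X\cdot w=-wX$. The spaces $V$ and $V'$ are free right modules over $A$ and $A^{\op}$, with standard bases $v_i$ and $v_i'$. So $V^{\otimes p}\otimes V'^{\otimes q}$ is a $(U(\gl_n(A)),W_{p,q})$-bimodule.

For a $(p,q)$-module $N$, we call the two actions of $L$ on $F_{p,q}(N)$ the \emph{tensor action} and the \emph{auxiliary action}. Their sum is the \emph{diagonal action}. Weights refer to the tensor action.

Let $\iota\in W_{p,q}$ be the idempotent averaging over $S_p\times S_q$, so that $\iota W_{p,q}\iota=\Gamma^p(A)\otimes\Gamma^q(A^{\op})$. All weights of $F_{p,q}(N)$ are at most $\lambda=p\varepsilon_1-q\varepsilon_n$. The map $y\mapsto v_1^{\otimes p}\otimes v_n'^{\otimes q}\otimes y$ identifies $\iota N$ with the $\lambda$-weight space. On this space
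\begin{equation}\label{E:top}
\diag(a_1,\dotsc,a_n)\quad\text{acts as}\quad\sym(a_1)\otimes1-1\otimes\sym(a_n).
\end{equation}
As $n\geq3$, the elements of $\fh(A)$ already give generators of $\iota W_{p,q}\iota$.

\begin{definition}
Let $N$ be a simple $(p,q)$-module with $\iota N\neq0$. Then $\iota N$ is simple over $\iota W_{p,q}\iota\otimes U(L)$ and determines $N$. Let $T_{p,q}(N)$ be the unique simple quotient of the $L\times L$-submodule of $F_{p,q}(N)$ generated by $\iota N$.
\end{definition}

Lemma~\ref{L:nonzero} will show that $\iota N\neq0$ whenever $N$ is simple and nondegenerate.

\begin{remark}\label{R:degree}
Let $I$ be an ideal, and let $X_1,\dotsc,X_m\in\gl_n(I)$ have all matrix products $X_iX_j$ equal to zero. In the tensor action of $X_1\dotsm X_m$, the $X_i$ must act on distinct tensor factors. So this element acts as zero if $m>p+q$. It also acts as zero if $m=p+q$ and $I^{\otimes(p+q)}N=0$.
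\end{remark}

\section{From Local Nilpotence to Nilpotence}\label{S:bounded}

In this section $K\supseteq\C$ is a field, $\cA$ is as in Lemma~\ref{L:generation}, and
\[
\fs=\{X\in\gl_n(\cA)\mid\tr X\in[\cA,\cA]\},\qquad U=U(\fs).
\]
Both are graded by word length and generated in degree one. The group $\SL_n(\C)$ acts on them by graded automorphisms. We write the weights of $U$ as vectors $\mu\in\Z^n$ with sum zero. Fix a vector $v$ in an $\fs$-module and put $M_r=U_{\leq r}v$.

\subsection{Key Finiteness Result}

\begin{proposition}\label{P:key}
Let $m\geq1$. Suppose $x(w_1)\dotsm x(w_m)v=0$ for all $x\in\cO$ and all words $w_1,\dotsc,w_m$ of total length at most $n^6m^3$. Then $x(\cA)^{2n^2m}\,Uv=0$ for all $x\in\cO$.
\end{proposition}

\begin{proof}
Put $k=nm$. Call a simple $\fsl_n(K)$-constituent of $U$ \emph{large} if it has a weight with $\mu_1\geq k$. If it is not large, every coordinate of each of its weights is less than $k$, and hence greater than $-nk$. Let $U^{\lrg}$ be the sum of the large submodules. If $u$ lies in a submodule that is not large, then $E_{12}(\cA)^{2nk}u\subseteq U^{\lrg}$. Conjugating, we get $x(\cA)^{2nk}U\subseteq U\cdot U^{\lrg}$ for all $x\in\cO$. It therefore suffices to prove $U^{\lrg}v=0$.

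A large submodule is spanned by the $\SL_n(\C)$-translates of a weight vector with $\mu_1\geq k$. By the PBW theorem such a vector lies in $U\fu(\cA)^k$. Now $\fu(\cA)$ is abelian, and among any $k$ root vectors in it at least $m$ lie in the same $E_{1j}(\cA)$. So the hypothesis gives $U_r^{\lrg}v=0$ for $r\leq(nk)^3$.

Let $\fk$ be the left ideal generated by the $U_j^{\lrg}$ with $j<r$, and suppose $U_r^{\lrg}\not\subseteq\fk$. We show that $r<(nk)^3$, which completes the proof by induction on $r$.

The quotient $X=U/(\fk+U_{>r})$ is a finite-dimensional graded module for $\fsl_n(K)\ltimes\fs$, generated by $X_0$. It has a large constituent in degree $r$ and none in lower degrees. Since $X_r=\fs_1X_{r-1}$, all coordinates of its weights are at most $k$. Let $Y=X^*$, graded by $Y_j=(X_{r-j})^*$. The weights of $Y$ satisfy $-k\leq\mu_1\leq(n-1)k$. The sum $Y'$ of the weight spaces with $\mu_1=-k$ is nonzero and lies in $Y_0$. Since $X_r=U_rX_0$, we have $U_rY'\neq0$.

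Write $\fs=\fu(\cA)\oplus\fp$, where $\fp$ consists of the matrices whose first row vanishes off the diagonal. Then $\fp Y'=0$, because $\fp$ raises degree and does not raise $\mu_1$. Let
\[
J=\{a\in\cA\mid E_{1j}(a)Y'=0\text{ for all }j\geq2\}.
\]
Bracketing with the elements $(E_{11}-E_{ii})(b)$ and $(E_{jj}-E_{ii})(b)$ of $\fp$, where $i\neq1,j$, shows that $J$ is an ideal. Let $y\in Y'$ be a weight vector and $a\in\cA$. Apply \eqref{E:gauss} for $\exp E_{j1}(a)\exp E_{1j}(1)$ to $y$. The last two factors on the right fix $y$. Comparing the terms that shift the weight by $\varepsilon_1-\varepsilon_j$ gives
\[
E_{j1}(a)^tE_{1j}(1)^{t+1}y=(-1)^t\,t!\,(t+1)!\,E_{1j}(a^t)y .
\]
For $t=nk$ the left side vanishes by weight. So $a^{nk}\in J$ for all $a\in\cA$, and $J$ contains all words of length at least $(nk)^2$ by Theorem~\ref{T:quoted}(1).

By the PBW theorem, $UY'$ is spanned by vectors $E_{1j_1}(w_1)\dotsm E_{1j_t}(w_t)y$ with $y\in Y'$. The factors commute, so in a nonzero such vector each word has length less than $(nk)^2$. Also $t\leq nk$ by weight. Hence $r<(nk)^3$.
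\end{proof}

\subsection{Hankel Minors}\label{SS:hankel}
For the rest of this section assume that $\dim_KM_r\leq Cr^D$ for all $r\geq1$, and fix an integer $k_0>28D$. For $x\in\cO$, let $Z_x\subseteq U$ be the commutative algebra generated by $x(\cA)$. A \emph{Hankel minor of size $k$} is an element
\[
\det\bigl(x(a_ib_j)\bigr)_{1\leq i,j\leq k}\in Z_x,\qquad a_i,b_j\in\cA .
\]

\begin{lemma}\label{L:hankel}
Let $r$ be sufficiently large in terms of $C$, $D$ and $k_0$, and let $d=\lceil r^{1/7}\rceil$. If $\Delta$ is a Hankel minor of size $k_0$ with all $a_i,b_j$ of degree at most $r$, then $\Delta^{2d}v=0$.
\end{lemma}

\begin{proof}
Put $z_j=x(b_j)$. A polynomial of degree at most $d$ in $z_1,\dotsc,z_{k_0}$ maps $M_{dr}$ to $M_{2dr}$. The space of such polynomials has dimension at least $r^{k_0/7}/k_0!$, while $\dim\Hom_K(M_{dr},M_{2dr})\leq C^2(2r^2)^{2D}$. For large $r$ there is therefore a nonzero polynomial $g$ of degree at most $d$ with $g(z)M_{dr}=0$.

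For $0\leq t\leq d$, let $\fa_t$ be the ideal of $Z_x$ annihilating $M_{(d-t)r}$. A suitable conjugate of $(E_{11}-E_{33})(a_i)$ acts on $Z_x$, by commutators, as the derivation $\delta_i\colon x(b)\mapsto x(a_ib)$. This element has degree at most $r$, so $\delta_i\fa_t\subseteq\fa_{t+1}$.

Suppose $\Delta^{2t}f(z)\in\fa_t$ for a polynomial $f$, with $t<d$. Applying $\delta_i$ and multiplying by $\Delta$ gives
\[
\Delta^{2t+1}\sum_jx(a_ib_j)(\partial_jf)(z)\in\fa_{t+1}\qquad\text{for all }i.
\]
By Cramer's rule, $\Delta^{2t+2}(\partial_jf)(z)\in\fa_{t+1}$ for all $j$. Starting from $g$, we reach a nonzero constant after at most $d$ differentiations. Hence $\Delta^{2d}\in\fa_d$.
\end{proof}

\subsection{The Boundedness Theorem}

\begin{theorem}\label{T:bounded}
Suppose $Uv$ has polynomial growth, and that for every $x\in\cO$ and $a\in\cA$ some power of $x(a)$ kills $v$. Then there is $m$ with $x(\cA)^mUv=0$ for all $x\in\cO$.
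\end{theorem}

\begin{proof}
Fix $x\in\cO$. No constant below will depend on it. Let $\fm_k(r)\subseteq Z_x$ be the ideal generated by the Hankel minors of size $k$ formed from words $a_i,b_j$ of total length at most $r$. Let $\fe$ be the ideal generated by the $x(w)$ for words $w$ of length at most $2k_0^2$. By Lemma~\ref{L:dichotomy}(2) there is $c$, independent of $x$, with $\fe^cv=0$.

We first claim that, for large $r$ and $d=\lceil r^{1/7}\rceil$,
\begin{equation}\label{E:topminors}
\fm_{k_0}(r)^{2d^2}v=0 .
\end{equation}
Let $\Delta_1,\dotsc,\Delta_t$ be the generating minors. Each satisfies $\Delta_i^{2d}v=0$ by Lemma~\ref{L:hankel}. Filter $K[\Delta_1,\dotsc,\Delta_t]v$ by the powers of the ideal $(\Delta_1,\dotsc,\Delta_t)$. The associated graded module is a graded quotient of a polynomial ring, so it has a basis of monomials which is closed under taking divisors. If \eqref{E:topminors} fails, this basis contains a monomial of degree $2d^2$. Its exponents are less than $2d$, so it involves at least $d$ variables. We obtain $2^d$ squarefree monomials of degree at most $d$ whose values on $v$ are linearly independent. These lie in $M_{dr}$, which is impossible for large $r$.

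We next claim that, for $1\leq k<k_0$,
\begin{equation}\label{E:descent}
\fm_k(r)^2\subseteq\fm_{k+1}(2r)+\fe .
\end{equation}
The minors of size $k$ define a bilinear map $\langle\ ,\ \rangle\colon\Lambda^k\cA\times\Lambda^k\cA\to Z_x$. The algebra $\Gamma^k(\cA^1)$ acts on $\Lambda^k\cA$ on both sides, and $\langle\alpha s,\beta\rangle=\langle\alpha,s\beta\rangle$, as one checks for $s=a^{\otimes k}$. Call a wedge of words \emph{short} if the words have length at most $k^2$. By Lemma~\ref{L:generation}, the short wedges generate $\Lambda^k\cA$ on either side. So each generator of $\fm_k(r)$ is a sum of homogeneous elements $\langle\alpha s,\beta\rangle$ of degree at most $r$, with $\alpha$ and $\beta$ short. For two such elements,
\[
\langle\alpha s,\beta\rangle\langle\alpha',s'\beta'\rangle\equiv\langle\alpha s,s'\beta'\rangle\langle\alpha',\beta\rangle\pmod{\fm_{k+1}(2r)} .
\]
Indeed, the $k$th exterior power of a matrix of rank at most $k$ has rank at most one, and the minors of size $k+1$ of a generic $2k\times2k$ matrix generate a prime ideal. Since $\langle\alpha',\beta\rangle\in\fe$, this proves \eqref{E:descent}.

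The ideal $\fm_1(r)+\fe$ contains $x(w)$ for every word of length at most $r$. By \eqref{E:descent}, its $2^{k_0}$th power lies in $\fm_{k_0}(2^{k_0}r)+\fe$. By \eqref{E:topminors}, there is $m=O(r^{2/7})$ such that every product of $m$ of these $x(w)$ kills $v$. For large $r$ we have $n^6m^3\leq r$, and Proposition~\ref{P:key} applies.
\end{proof}

\begin{corollary}\label{C:integrable}
A finitely generated $L$-module of polynomial growth on which all root vectors act locally nilpotently is bounded.
\end{corollary}

\begin{proof}
The action of $\fsl_n(\C)$ integrates to $\SL_n(\C)$, so every $x(a)$ with $x\in\cO$ is locally nilpotent. Apply the theorem to each generator, using a surjection $\cA\to A$. It follows that every $E_{ij}(1)$, $i\neq j$, is nilpotent.
\end{proof}

\section{Finding a Cofinite Ideal}\label{S:ideal}

In this section $e=E_{1n}$, $A_K=A\otimes K$ and $L_K=L\otimes K$.

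\subsection{From a Vector to the Module It Generates}

\begin{proposition}\label{P:spread}
Let $I\subseteq A_K$ be a cofinite ideal, and let $v$ be a vector in an $L_K$-module with $e(I)^mU(\fn_-(I))v=0$ for some $m\geq1$. Then $e(I^k)^{m'}U(L_K)v=0$ for some $k$ and $m'$.
\end{proposition}

\begin{proof}
Identify $\Gamma^m(A_K)$ with $e(A_K)^m\subseteq U(L_K)$ by $a^{\otimes m}\mapsto e(a)^m$. Let $\fd_j$ be the $j$th power of the ideal $\Gamma^m(I)$ in the algebra $\Gamma^m(A_K)$. Under the adjoint action, $\fd_j$ is killed by $\fn_+(A_K)$ and is stable under $\fh(A_K)$. Put $X_j=\ad U(\fn_-(I))\,\fd_j$. The hypothesis gives $X_1v=0$.

We claim that $\ad E_{i+1,i}(a)$ maps $X_{j+1}$ into $X_j$, for all $a\in A_K$ and $j\geq1$. Since $\fn_-(I)$ is an ideal of $\fn_-(A_K)$, it is enough to check this on $\fd_{j+1}$. There the operator vanishes unless $i=1$ or $i=n-1$. For $s\in\Gamma^m(A_K)$, the element $\ad E_{21}(a)\,s$ is the image of $m\,a^{(1)}s$ under the linear map
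\[
c_1\otimes\dotsb\otimes c_m\mapsto E_{2n}(c_1)\,e(c_2)\dotsm e(c_m).
\]
The space $\fd_{j+1}$ is spanned by the products $c^{\otimes m}s$ with $c\in I$ and $s\in\fd_j$. By \eqref{E:CH},
\[
a^{(1)}c^{\otimes m}s=\sum_{t=1}^m(-1)^{t-1}(ac^t)^{(1)}e_{m-t}(c)\,s .
\]
Hence $\ad E_{21}(a)\,\fd_{j+1}\subseteq\ad E_{21}(I)\,\fd_j$. The case $i=n-1$ is the same, with multiplication on the right. This proves the claim.

The $E_{i+1,i}(a)$ generate $\fn_-(A_K)$. By weight, any product of more than $2m(n-1)$ of them kills $e(A_K)^m$ in the adjoint action. So for $k=2mn$ we have $\ad U(L_K)\,\fd_k\subseteq X_1$. It follows that $\fd_kU(L_K)\subseteq U(L_K)X_1$, and $\fd_k$ kills $U(L_K)v$.

By Lemma~\ref{L:cofinite}, $I^k$ is a finite sum of subspaces $wI$, where $w$ is a product of $k-1$ elements of $I$. Each satisfies $e(wI)^m\subseteq\fd_k$. As $e(A_K)$ is abelian, the result follows.
\end{proof}

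\subsection{Nilpotence on a Simple Module}\label{SS:ideal}

\begin{theorem}\label{T:ideal}
Let $M$ be a simple $L$-module of polynomial growth. Then $e(I)^mM=0$ for some cofinite ideal $I\subseteq A$ and some $m$.
\end{theorem}

\begin{proof}
Fix $0\neq v\in M$. Let $Z$ be the symmetric algebra of the vector space $A$, with generators $z(a)$. For $x\in\cO$, let $f\mapsto f_x$ be the homomorphism $Z\to U(L)$ with $z(a)\mapsto x(a)$. We regard Hankel minors as the elements $\det(z(a_ib_j))$ of $Z$. The minor of size zero is $1$.

\emph{Step 1: a cofinite ideal over a larger field.}
The twists of $M$ by elements of $G$ are simple and have the same Gelfand--Kirillov dimension as $M$. Apply Lemma~\ref{L:hankel} to them, using a surjection $\cA\to A$. We find that there is a largest $k\geq0$ such that $g(\Delta_x)$ is injective on $M$ for some $g\in G$, some $x\in\cO$ and some minor $\Delta=\det(z(a_ib_j))$ of size $k$. Twisting does not change $\Ann M$, so we may assume that $\Delta_e$ is injective. By Lemma~\ref{L:dichotomy}(1), $g(\Delta'_x)$ is locally nilpotent on $M$ for all $g$, all $x$ and all minors $\Delta'$ of size $k+1$.

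By the same lemma, $\fp=\{f\in Z\mid f_e\text{ is locally nilpotent on }M\}$ is a prime ideal. Let $\Omega$ be the fraction field of $Z/\fp$, and let $\xi(a)\in\Omega$ be the image of $z(a)$. The matrix $\Xi=(\xi(a_ib_j))$ is invertible and all its bordered minors vanish. Therefore
\begin{equation}\label{E:rank}
\xi(ab)=\sum_{i,j}\xi(ab_j)\,(\Xi^{-1})_{ji}\,\xi(a_ib)\qquad\text{for all }a,b\in A.
\end{equation}
By induction on word length, $\Omega$ is generated by the values of $\xi$ on the $a_i$, $b_j$, $a_ib_j$ and $a_icb_j$, where $c$ runs over generators of $A$. So $\Omega$ is a finitely generated field. Choose $c_1,\dotsc,c_s\in A$ such that the $\xi(c_i)$ form a transcendence basis. Let $P=\C[\tau_1,\dotsc,\tau_s]$ and let $K$ be its fraction field. Then $\tau_i\mapsto\xi(c_i)$ makes $\Omega$ a finite extension of $K$. Extend $\xi$ to a $K$-linear map $A_K\to\Omega$, and put
\[
J=\{a\in A_K\mid\xi(AaA)=0\}.
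\]
By \eqref{E:rank}, the ideal $J$ is defined by the finitely many conditions $\xi(a_iab_j)=0$. So it is cofinite.

\emph{Step 2: a module over that field.}
Let $H=M\otimes\C[y_1,\dotsc,y_s]$, and let $u\in U(L)$ act on $H$ by
\[
\sigma(u)=\exp\Bigl(\ad\sum_iy_i\,e(c_i)\Bigr)(u)\in U(L)[y_1,\dotsc,y_s].
\]
Let $\tau_i$ act by $e(c_i)-\partial/\partial y_i$. These operators commute with one another and with all $\sigma(u)$. For $0\neq f\in P$, the operator $f(\tau)$ acts on the terms of top degree in $y$ as $f(e(c_1),\dotsc,e(c_s))$, which is injective. So $H$ embeds in the $L_K$-module $H_K=H\otimes_PK$. This module has the following properties.
\begin{enumerate}
\item[(a)] An element of $U(L)$ which is injective on $M$ is injective on $H_K$. To see this, consider the terms of lowest degree in $y$.
\item[(b)] Every $\Delta'_x$ of size $k+1$ is locally nilpotent on $H_K$. Indeed, at each $y\in\C^s$ the map $\sigma$ specializes to an element of $G$, so Lemma~\ref{L:dichotomy}(2) applies to the family $\sigma(\Delta_x')$. By multilinearity, minors formed from elements of $A_K$ are locally nilpotent too.
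\item[(c)] Every element of $e(J)$ is locally nilpotent on $H_K$. Indeed, $\sigma$ fixes $e(A)$, so $\fp$ and the elements $z(c_i)-\tau_i$ act locally nilpotently. They generate the kernel of $Z\otimes P\to\Omega$, which contains $z(a)$ for $a\in J\cap(A\otimes P)$.
\item[(d)] The submodule $U(L_K)v$ has polynomial growth over $K$. Indeed, a product of $r$ generators of $L$ sends $v$ into $M_{cr}\otimes\C[y]_{\leq2r}$, for a constant $c$.
\end{enumerate}

\emph{Step 3: moving along $\cO$.}
Let $x,x'$ be scalar matrices such that $x+\mu x'\in\cO$ for all $\mu\in\C$ and all matrix products of two of $x,x'$ vanish. Suppose that $\Delta_x$ is injective on $H_K$, and that the elements of $x(J')$ are locally nilpotent for an ideal $J'\subseteq A_K$. We claim that the elements of $(x+\mu x')(J'^2)$ are locally nilpotent.

The operators in $x(A_K)$ and $x'(A_K)$ generate a commutative algebra. Work modulo its ideal of locally nilpotent elements. For $a,b\in J'$, border $\Delta$ by a row indexed by $a$ and a column indexed by $b$, and evaluate at $x+\mu x'$. The result vanishes for all $\mu$ by (b). The new row and column are divisible by $\mu$, so the coefficient of $\mu$ is $\Delta_x\cdot x'(ab)$. This is locally nilpotent and $\Delta_x$ is injective. Hence $x'(ab)$ is locally nilpotent, proving the claim.

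Choose matrix units $\beta_1,\dotsc,\beta_l$ of the form $E_{i,i\pm1}$ such that $t\mapsto(1+t_1\beta_1)\dotsm(1+t_l\beta_l)$ maps $\C^l$ onto $\SL_n(\C)$. Let $x_j(t)$ be the conjugate of $e$ by the product of the first $j$ factors. As $n\geq3$, conjugation by $1+\mu\beta_j$ sends $e$ to $e+\mu[\beta_j,e]$, and $[\beta_j,e]$ is $0$, $E_{2n}$ or $-E_{1,n-1}$. So $x_{j-1}(t)$ and $x_j(t)$ lie on a line of the kind just considered.

Since $x_j(0)=e$, Lemma~\ref{L:dichotomy} and (a) show that all $\Delta_{x_j(t)}$ are injective on $H_K$ for very general $t$. Put $J_1=J^{2^l}$. By (c) and the claim, $x_l(t)(a)$ is locally nilpotent for all $a\in J_1$ and very general $t$. By Lemma~\ref{L:dichotomy}(2), a power of $x(a)$ kills $v$ for every $x\in\cO$ and $a\in J_1$.

By Lemma~\ref{L:cofinite}, $J_1$ is cofinite and is a quotient of some $\cA$. Theorem~\ref{T:bounded} applies by (d). Proposition~\ref{P:spread} then gives a cofinite ideal $J_2\subseteq A_K$ and an $m$ with $e(J_2)^mU(L_K)v=0$.

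\emph{Step 4: descent to $\C$.}
Let $\bar U=U(L)/\Ann M$. The ideal $\Ann M$ kills $H$, because it is stable under $\ad L$. Setting $y=0$ maps $\sigma(U(L))v$ onto $M$. So $\bar U$ acts faithfully on $U(L_K)v$, and by Lemma~\ref{L:independent} so does $\bar U\otimes K$. Hence $e(a)^m=0$ in $\bar U\otimes K$ for all $a\in J_2$.

Fix a monomial order on $P$. Let $I\subseteq A$ consist of zero and the leading coefficients of the nonzero elements of $J_2\cap(A\otimes P)$. This is an ideal. If more than $\dim_KA_K/J_2$ linearly independent elements of $A$ are given, then some nonzero $P$-linear combination of them lies in $J_2$. Its leading coefficient is a nonzero $\C$-linear combination lying in $I$. So $I$ is cofinite. Taking leading coefficients in $e(a)^m=0$ gives $e(b)^m=0$ in $\bar U$ for all $b\in I$. Polarization gives $e(I)^mM=0$.
\end{proof}

\section{The Schur--Weyl Correspondence}\label{S:SW}

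\subsection{Defining an Action of Symmetric Tensors}\label{SS:lifting}
A \emph{formal function} on $A$ with values in an algebra $B$ is a formal sum $\sum_{k\geq0}f_k$, where $f_k\colon A\to B$ is a homogeneous polynomial map of degree $k$. It is \emph{polynomial} if the sum is finite, and \emph{scalar} if its values lie in $\C$. Call a polynomial function $f$ \emph{primitive} if, on every sufficiently large finite-dimensional subspace of $A$, its coordinates in a basis of $B$ have no common factor. If $f$ is primitive, $\psi$ is a scalar formal function and $\psi f$ is polynomial, then $\psi$ is polynomial, of degree at most $\deg(\psi f)$. Write $a\circ b=a+b+ab$.

\begin{lemma}\label{L:lift}
Let $\chi$ be a formal function with $\chi(0)=1$ and $\chi(a)\chi(b)=\kappa(a,b)\chi(a\circ b)$ for a scalar formal function $\kappa$. Suppose $\psi\chi$ is polynomial for some scalar $\psi$ with $\psi(0)=1$. Then $\psi$ can be chosen so that $f=\psi\chi$ is primitive and $f(a)f(b)=f(a\circ b)$.
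\end{lemma}

\begin{proof}
Choose $\psi$ so that $f$ has the least possible degree $p$. Consider finite-dimensional subspaces $X\subseteq A$ on which $f$ has degree $p$. Let $g_X$ be the greatest common divisor of the coordinates of $f|_X$, normalized by $g_X(0)=1$. If $X\subseteq X'$, then $g_{X'}|_X$ divides $g_X$. It has the same degree as $g_{X'}$, because $f$ has degree $p$ on both spaces. So the degrees stabilize, and for large $X$ the $g_X$ are restrictions of one polynomial function $g$. Since $f/g$ is polynomial, minimality gives $g=1$. Thus $f$ is primitive.

On $X\times X$, with $X$ large, $f(a\circ b)$ has degree at most $p$ in $a$. Let $g(a,b)$ be a common factor of its coordinates. Then $g(a,0)$ is a nonzero constant, so $f(a\circ b)/g(a,b)$ has degree at least $p$ in $a$. Hence $g$ does not involve $a$, and likewise it does not involve $b$. We have $f(a)f(b)=\kappa'(a,b)f(a\circ b)$ with $\kappa'$ scalar, and it follows that $\kappa'$ is a polynomial. Comparing degrees in $a$ and in $b$ shows that $\kappa'=1$.
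\end{proof}

\begin{remark}\label{R:linearize}
Let $f$ be polynomial, with $f(0)=1$ and $f(a)f(b)=f(a\circ b)$, and suppose $f$ is scalar on $\C\subseteq A$. Then $f(t-1)=t^p$ for some $p\geq0$ and all $t\in\C$. So $a\mapsto f(a-1)$ is multiplicative and homogeneous of degree $p$. Hence there is an algebra homomorphism $\Gamma^p(A)\to B$ with $(1+a)^{\otimes p}\mapsto f(a)$. It sends $\sym(a)$ to the linear term of $f$.
\end{remark}

\begin{proposition}\label{P:highest}
Let $M$ be a bounded projective representation of $\gl_n(A)$ with cocycle $\omega_\varphi$. Suppose that an algebra $C$ of countable dimension acts on $M$, commuting with $\gl_n(A)$, and that $M$ is simple for the two actions together. Let $\lambda$ be the highest weight and $\ell=\lambda_1-\lambda_n$.

Then there is a linear map $\tau\colon A\to\C$ such that adding $\tau(\tr X)$ to the action of each $X$ makes $M$ a $\gl_n(A)$-module with the following properties, for some $p,q\geq0$ with $p+q\leq\ell$.
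\begin{enumerate}
\item There are a cofinite ideal $I'$ and a $W_{p,q}\otimes U(\gl_n(A/I'))$-module $N'$ such that $M$ is a subquotient of $F_{p,q}(N')$ with its diagonal action.
\item If $p+q=\ell$, then $M_\lambda$ is a $\Gamma^p(A)\otimes\Gamma^q(A^{\op})$-module on which the diagonal matrices act by \eqref{E:top}.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho_i(a)$ be the action of $E_{ii}(a)$ on $M_\lambda$, and let $B_i$ be the unital algebra generated by $\rho_i(A)$. The $B_i$ commute with one another. By Lemma~\ref{L:independent}, $B_i\otimes B_j$ acts faithfully on $M_\lambda$ for $i\neq j$. Each $\rho_i(1)$ is a scalar $\lambda_i$. Put
\[
\chi_i(a)=\exp\rho_i(\log(1+a)).
\]
By the Campbell--Hausdorff formula, $\chi_i(a)\chi_i(b)$ equals $\chi_i(a\circ b)$ up to a scalar formal function. The cocycle vanishes on $\gl_n(\C[a])$, so \eqref{E:gauss} applies. For $i<j$ it gives, on $M_\lambda$,
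\begin{equation}\label{E:Pij}
\chi_i(a)\otimes\chi_j(a)^{-1}=\sum_{k=0}^{\lambda_i-\lambda_j}\frac{E_{ij}(1)^kE_{ji}(a)^k}{(k!)^2}.
\end{equation}
In particular the left side is polynomial.

Take $(i,j)=(1,n)$ and apply a linear functional on $B_n$ sending $1$ to $1$. We see that $\chi_1$ satisfies the hypotheses of Lemma~\ref{L:lift}. Let $\tau$ be the linear term of the resulting $\psi$. By Remark~\ref{R:linearize}, $\rho_1+\tau$ is the composite of $\sym$ with a homomorphism $\Gamma^p(A)\to B_1$. It is therefore a Lie homomorphism, which means that $\varphi(a,b)=\tau([a,b])$. Add $\tau(\tr X)$ to the action of each $X$. Now $M$ is a $\gl_n(A)$-module, \eqref{E:Pij} is unchanged, each $\chi_i$ is multiplicative, and $\chi_1(a)=(1+a)^{\otimes p}$ is primitive. In particular $\lambda_1=p$.

Since $\chi_1$ is primitive, applying linear functionals on $B_j$ to \eqref{E:Pij} shows that $\chi_j^{-1}$ is polynomial for all $j>1$. Lemma~\ref{L:lift}, applied to $\chi_n^{-1}$ and $A^{\op}$, gives $\chi_n^{-1}=c\,\theta$. Here $\theta$ is primitive and comes from a homomorphism $\Gamma^q(A^{\op})\to B_n$, while $c$ is scalar, multiplicative and polynomial. By Remark~\ref{R:linearize},
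\[
0\leq\deg c=-\lambda_n-q=\ell-p-q .
\]
Since $\theta$ is primitive, \eqref{E:Pij} also shows that $c\chi_j$ is polynomial for $j<n$.

Suppose $p+q=\ell$. Then $c=1$. For $1<j<n$, both $\chi_j$ and $\chi_j^{-1}$ are polynomial, and Remark~\ref{R:linearize} gives them degrees $\lambda_j$ and $-\lambda_j$. So both are constant and $\rho_j=0$. This proves (2).

In general, subtract \eqref{E:top} from the action of the diagonal matrices. What remains is given by Lie homomorphisms $\rho_j'$, where $\rho_1'=0$, $\rho'_j=\rho_j$ for $1<j<n$, and $\rho_n'$ is the scalar linear term of $c^{-1}$. They commute with $\Gamma^p(A)\otimes\Gamma^q(A^{\op})$. Fix $j>1$, and put $\rho=\rho_j'$ and $\chi(a)=\exp\rho(\log(1+a))$. Both $\chi^{-1}$ and $c\chi$ are polynomial. By multiplicativity,
\[
c(a)\,\rho\bigl(b(1+a)^{-1}\bigr)=-c(a)\chi(a)\,\frac{d}{dt}\Big|_{t=0}\chi(a+tb)^{-1}.
\]
The right side is polynomial in $a$, of degree less than some $m$ independent of $b$. The terms of degree $m$ on the left show that, for each $a$, there is $g_a\in\C[t]$ of degree $m$ with $\rho(A\,g_a(a))=0$.

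The left ideal $I_j=\{a\mid\rho(Aa)=0\}$ is two-sided, since $\rho(bab')=\rho(b'ba)+[\rho(ba),\rho(b')]$. It is cofinite by Theorem~\ref{T:quoted}(2). Let $I'=\bigcap_{j>1}I_j$, and let $\fb\subseteq\gl_n(A/I')$ be the upper triangular matrices. Let $\fb$ act on $M_\lambda$ through the $\rho_j'$, and put
\[
N'=W_{p,q}\iota\otimes_{\iota W_{p,q}\iota}\bigl(U(\gl_n(A/I'))\otimes_{U(\fb)}M_\lambda\bigr).
\]
Then $M_\lambda\subseteq\iota N'\subseteq F_{p,q}(N')$. Under the diagonal action, this subspace is killed by $\fn_+(A)$, and the diagonal matrices act on it through the $\rho_i$. The submodule it generates has $M$ as a quotient, by Section~\ref{SS:reps}. This proves (1).
\end{proof}

\subsection{The Modules $T_{p,q}(N)$}
In this subsection $N$ is a simple nondegenerate $(p,q)$-module. We make no assumption on its growth.

\begin{lemma}\label{L:nonzero}
We have $\iota N\neq0$, and $\bigl(\Gamma^p(I)\otimes\Gamma^q(I)\bigr)\iota N=\iota N$ for every cofinite ideal $I$.
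\end{lemma}

\begin{proof}
Suppose $p\geq1$. The statement does not involve $n$, so take $n=2p+1$ and put $M=V^{\otimes p}\otimes_{S_p\wr A}N$. By \cite[Theorem 3.6.1]{GK}, for $n\geq p+1$ the functor $V^{\otimes p}\otimes_{S_p\wr A}-$ is an equivalence onto a full subcategory of $\gl_n(A)$-modules, and that subcategory is closed under submodules. So $M$ is simple over $\gl_n(A)$ together with $C=(S_q\wr A^{\op})\otimes U(L)$. Its highest weight $\lambda$ is a partition of $p$, and $\lambda_n=0$.

By Proposition~\ref{P:highest}(1) and Remark~\ref{R:degree}, there is a cofinite ideal $I'$ such that any product of more than $\lambda_1$ elements of the spaces $E_{i,p+i}(I')$, $1\leq i\leq p$, kills $M$. On the other hand,
\[
E_{1,p+1}(a_1)\dotsm E_{p,2p}(a_p)\,(v_{p+1}\otimes\dotsb\otimes v_{2p}\otimes y)=v_1\otimes\dotsb\otimes v_p\otimes(a_1\otimes\dotsb\otimes a_p)y .
\]
The vector $v_1\otimes\dotsb\otimes v_p$ freely generates a direct summand of $V^{\otimes p}$ over $S_p\wr A$. So by nondegeneracy the right side is nonzero for some $a_i\in I'$ and $y\in N$. Hence $\lambda=p\varepsilon_1$, and $N^{S_p}=M_\lambda\neq0$.

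The space $N^{S_p}$ is simple over $\Gamma^p(A)\otimes C$. By Lemma~\ref{L:independent}, it is not killed by $I^{\otimes q}$ for any cofinite $I$. The same argument for $A^{\op}$ now gives $\iota N\neq0$.

Finally, the ideal $\fa=I^{\otimes(p+q)}W_{p,q}$ satisfies $\fa N=N$, and $N=W_{p,q}\iota N$. Hence $\iota N=\iota\fa\iota N$, which is the second assertion.
\end{proof}

So $T=T_{p,q}(N)$ is defined. Let $S\subseteq\End_\C(T)$ be the image of $U(L)$ under the tensor action.

\begin{lemma}\label{L:essential}
For every cofinite ideal $I$, the image $R\subseteq S$ of $U(L(I))$ contains a nonzero ideal of $S$.
\end{lemma}

\begin{proof}
Put $\ell=p+q$. Let $1_\lambda\in S$ be the projection onto the highest weight space $\iota N$. The algebra $B=1_\lambda S1_\lambda$ is the image of $\Gamma^p(A)\otimes\Gamma^q(A^{\op})$ in $\End_\C(\iota N)$, and it is prime by Lemma~\ref{L:independent}. The image $\fd$ of $\Gamma^p(I)\otimes\Gamma^q(I)$ is a nonzero ideal of $B$. By \eqref{E:top}, each element of $\fd$ has the form $u1_\lambda$ with $u\in R$ of weight zero.

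For $a,b\in I$, the element $E_{1n}(a)^\ell E_{n1}(b)^\ell$ of $R$ kills every weight space other than $\iota N$. On $\iota N$ it acts as $(\ell!)^2(ab)^{\otimes p}\otimes(ba)^{\otimes q}$. By Lemma~\ref{L:nonzero}, each of the two tensor factors is a nonzero polynomial function of $(a,b)\in I\times I$. By Lemma~\ref{L:independent}, so is their product. Thus $R\cap B\neq0$, and $\fe=\fd(R\cap B)\fd$ is a nonzero ideal of $B$ contained in $R$.

The algebra $R$ is stable under $\ad L$, and $1_\lambda\fn_-(A)=0=\fn_+(A)1_\lambda$. So $R$ contains
\[
\ad U(\fn_-(A))\,\fe=U(\fn_-(A))\,\fe\qquad\text{and}\qquad\ad U(\fn_+(A))\,\fe=\fe\,U(\fn_+(A)).
\]
By the PBW theorem these are $S\fe$ and $\fe S$. Hence $R$ contains the nonzero ideal $S\fe^2S$.
\end{proof}

\begin{proposition}\label{P:injective}
Under the diagonal action, $T_{p,q}(N)$ is a simple $L$-module. It determines $p$, $q$ and the isomorphism class of $N$, and $\GK T_{p,q}(N)=\GK N$.
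\end{proposition}

\begin{proof}
Choose a cofinite $I$ such that the auxiliary action vanishes on $L(I)$. Let $\fc\subseteq R$ be a nonzero ideal of $S$. Since $T$ is simple over $L\times L$, we have $\fc T=T$, and $\fc$ kills no nonzero vector. Let $X\neq0$ be a submodule for the diagonal action. Then $\fc X$ is nonzero, lies in $X$, and is stable under the tensor and diagonal actions. So it equals $T$. This proves simplicity.

Suppose the same $L$-module is also $T_{p',q'}(N')$, and let $\pi,\pi'$ be the two tensor actions. Shrink $I$ so that both auxiliary actions vanish on $L(I)$. An operator $\zeta$ commuting with $R$ commutes with $S$, because $\zeta sct=sc\zeta t=s\zeta ct$ for $s\in S$, $c\in\fc$ and $t\in T$. Likewise it commutes with $\pi'(L)$. This applies to $\pi(X)-\pi'(X)$, which is a difference of auxiliary operators. It follows that $[\pi(X),\pi(Y)]=[\pi'(X),\pi'(Y)]$. As $L$ is perfect, $\pi=\pi'$. So the highest weights agree and $\iota N\cong\iota N'$, whence $N\cong N'$.

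The space $F_{p,q}(N)$ is spanned by the vectors $w\otimes y$, where $y\in N$ and $w$ is one of the finitely many tensor products of standard basis vectors. Each element of $L$ acts by changing $w$ and applying to $y$ one of finitely many elements of $W_{p,q}\otimes U(L)$, and summing. Hence $\GK T\leq\GK N$.

For the converse, let $0\neq y\in\iota N$, and let $T_r$ be the filtration of $T$ generated by $y$ under the diagonal action. The auxiliary operators form a finite-dimensional space $\ff$ which is stable under commutators with $L$. If $\ff y\subseteq T_c$, it follows that $\ff T_r\subseteq T_{r+c}$ for all $r$. So the generators of $L\times L$ shift the filtration by a bounded amount. By \eqref{E:top}, a symmetric tensor of total word length at most $r$ acts on $\iota N$ as a polynomial of degree $O(r)$ in these generators. By Lemma~\ref{L:generation}, the $r$th piece of the filtration of $N$ generated by $y$ lies in a sum of boundedly many translates of $\iota N\cap T_{c'r}$, for a constant $c'$. Hence $\GK N\leq\GK T$.
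\end{proof}

\subsection{Recovering the Tensor Action}
Let $M$ be a simple $L$-module, and let $I$ be a cofinite ideal with $E_{1n}(I)^mM=0$. Since $\Ann M$ is $G$-stable, $E_{ij}(I)^mM=0$ for all $i\neq j$. So there is a largest integer $d(I)$ with $\fu(I)^{d(I)}M\neq0$.

Let $R\subseteq\End_\C(M)$ be the image of $U(L(I))$. The Lie algebra $L$ acts on $R$ by derivations, and $G$ acts by automorphisms. By the PBW theorem, $R$ has finitely many weights. So each root vector, and each $G$-conjugate of one, acts on $R$ as a nilpotent derivation. These conjugates span $L$, since their span is an ideal containing the root vectors.

\begin{lemma}\label{L:prime}
The algebra $R$ is prime. Every nonzero ideal $\fc\subseteq R$ satisfies $\fc M=M$ and kills no nonzero vector.
\end{lemma}

\begin{proof}
If $\fc$ is $L$-stable, the second assertion holds because $M$ is simple.

Choose conjugates $Y_1,\dotsc,Y_t$ of root vectors which span $L/L(I)$, and choose $m_0$ with $(\ad Y_i)^{m_0}R=0$ for all $i$. Let $\Sigma$ be the finite set of automorphisms
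\[
\exp(j_1\ad Y_1)\dotsm\exp(j_t\ad Y_t),\qquad0\leq j_i<m_0 .
\]
It has the same span as the ordered monomials in the $\ad Y_i$. By the PBW theorem, the image of $U(L)$ in $\End_\C(R)$ is spanned by $\ad U(L(I))\cdot\Sigma$. Every ideal $\fa\subseteq R$ is stable under $\ad L(I)$. Hence $\sum_{\gamma\in\Sigma}\gamma\fa$ is the smallest $L$-stable ideal containing $\fa$, and $\bigcap_{\gamma\in\Sigma}\gamma^{-1}\fa$ is the largest one contained in $\fa$.

If $\fa$ is nilpotent, so is the first of these ideals, which must then be zero. So $R$ is semiprime. Let $\fb$ be a nonzero ideal and $\fa$ its left annihilator. For $X\in L$, $a\in\fa$ and $b\in\fb$, we have $[X,a]b=-a[X,b]\in\fa\cap\fb=0$. So $\fa$ is $L$-stable. It kills $\fb M\neq0$, so $\fa=0$. Thus $R$ is prime.

In a prime ring, a finite intersection of nonzero ideals is nonzero. So every nonzero ideal contains a nonzero $L$-stable ideal, and the second assertion follows.
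\end{proof}

\begin{proposition}\label{P:split}
The action of $X\in L$ on $M$ can be written as $\pi(X)+\alpha(X)$, with $\pi$ and $\alpha$ linear, so that:
\begin{enumerate}
\item $\pi$ is a bounded projective representation with a cocycle of the form $\omega_\varphi$;
\item $\ff=\C+\alpha(L)$ is a finite-dimensional Lie algebra commuting with $\pi(L)$;
\item $\alpha$ vanishes on $E_{ij}(I)$ for $i\neq j$;
\item the highest weight $\lambda$ of $\pi$ satisfies $\lambda_1-\lambda_n\leq d(I)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q$ be the symmetric ring of quotients of $R$. For $u\in Q$, choose a nonzero ideal $\fc$ with $u\fc+\fc u\subseteq R$, and set
\[
u\cdot\sum_ic_iy_i=\sum_i(uc_i)y_i\qquad(c_i\in\fc,\ y_i\in M).
\]
Multiplying the right side by $c\in\fc$ gives $(cu)\sum_ic_iy_i$. By Lemma~\ref{L:prime}, the formula is therefore well defined, and it extends the action of $R$ to a faithful action of $Q$ on $M$. It also shows that an operator commuting with $R$ commutes with $Q$.

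By Theorem~\ref{T:quoted}(4), there is a linear map $\pi\colon L\to Q$ such that $\alpha(X)=X-\pi(X)$ commutes with $R$, and hence with $Q$. We may take $\pi(X)=X$ on $L(I)$, so that $\alpha(L)$ is finite-dimensional. A central element of $Q$ commutes with $\pi(L)$ and $\alpha(L)$, so it is a scalar. The element $\omega(X,Y)=[\pi(X),\pi(Y)]-\pi([X,Y])$ centralizes $R$, so it is a scalar too. Moreover $[\alpha(X),\alpha(Y)]=\alpha([X,Y])-\omega(X,Y)$. This proves (2).

By Section~\ref{SS:Lie}, we can change $\pi$ and $\alpha$ by scalars so that $\omega=\omega_\varphi$. Let $X=E_{ij}(a)$ with $i\neq j$, and let $h=E_{ii}-E_{jj}$. Then $\omega(h,X)=0$, so $[\alpha(h),\alpha(X)]=2\alpha(X)$. For $a\in I$ the operator $\alpha(X)$ is a scalar, hence zero. This proves (3).

Let $u=\pi(E_{ij}(1))$ with $i\neq j$. Since $\ad u$ is nilpotent on $R$, Theorem~\ref{T:quoted}(3) shows that the powers of $u$ are linearly dependent. The relation $[\pi(h),u]=2u$ then forces $u$ to be nilpotent. Hence $\pi$ is bounded, which completes (1).

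The largest and smallest eigenvalues of $\pi(E_{11}-\frac1n\mathrm{Id})$ differ by $\ell=\lambda_1-\lambda_n$. The corresponding projections $1_+$ and $1_-$ lie in $Q$. Choose a nonzero ideal $\fc$ with $1_+\fc+\fc1_-\subseteq R$. Then $1_+\fc^2\,1_-$ is a nonzero subspace of $R$ on which $\ad(E_{11}-\frac1n\mathrm{Id})$ has eigenvalue $\ell$. By the PBW theorem it lies in $R\,\fu(I)^\ell$. This proves (4).
\end{proof}

\begin{theorem}\label{T:surjective}
Let $M$ be a simple $L$-module with $E_{1n}(I)^mM=0$ for some cofinite $I$ and some $m$. Then $M\cong T_{p,q}(N)$ for a simple nondegenerate $(p,q)$-module $N$.
\end{theorem}

\begin{proof}
Among all such ideals choose $I$ with $d(I)$ least, and apply Proposition~\ref{P:split}. Using the central extensions defined by $\omega_\varphi$, induce $\pi$ from $L$ to $\gl_n(A)$. The algebra $U(\ff)$ acts on the induced module, which is cyclic for the two actions together. Let $M'$ be a simple quotient. Then $M$ embeds in $M'$. We have $\gl_n(A)=L+A\cdot\mathrm{Id}$, and $A\cdot\mathrm{Id}$ commutes with $\fsl_n(\C)$ in the central extension. So $M'$ has the same $\fsl_n(\C)$-constituents as $M$. In particular it is bounded, with the same highest weight $\lambda$.

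Apply Proposition~\ref{P:highest} to $M'$, obtaining $\tau$, $p$, $q$ and $I'$. Add $\tau\circ\tr$ to $\pi$ and subtract it from $\alpha$. This does not affect the root vectors. Now $\pi$ and $\alpha$ are commuting representations of $L$, and $\alpha$ has finite-dimensional image.

The space $\fu(I\cap I')$ acts on $M$ through $\pi$. By Proposition~\ref{P:highest}(1) and Remark~\ref{R:degree},
\[
d(I\cap I')\leq p+q\leq\lambda_1-\lambda_n\leq d(I).
\]
By the choice of $I$, these are all equalities. So Proposition~\ref{P:highest}(2) applies. The subspace $M_\lambda\subseteq M'_\lambda$ is stable under $\fh(A)$, and hence under $\iota W_{p,q}\iota$. It is a simple $\iota W_{p,q}\iota\otimes U(L)$-module, where $L$ acts by $\alpha$.

Let $N$ be the simple quotient of $W_{p,q}\iota\otimes_{\iota W_{p,q}\iota}M_\lambda$. It is a $(p,q)$-module with $\iota N\cong M_\lambda$. The simple $L\times L$-modules $M$ and $T_{p,q}(N)$ have isomorphic highest weight spaces, so they are isomorphic.

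Finally, suppose $J^{\otimes(p+q)}N=0$ for a cofinite ideal $J$. Then $d(I\cap J)<p+q=d(I)$ by Remark~\ref{R:degree}, contrary to the choice of $I$. So $N$ is nondegenerate.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{T:main}
Let $A$ be a finitely generated unital associative $\C$-algebra and let $n\geq3$. Then $(p,q,N)\mapsto T_{p,q}(N)$ is a bijection from the isomorphism classes of simple nondegenerate $(p,q)$-modules of finite Gelfand--Kirillov dimension, with $p,q\geq0$, to the isomorphism classes of simple $\fsl_n(A)$-modules of finite Gelfand--Kirillov dimension. Moreover $\GK T_{p,q}(N)=\GK N$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:nonzero} and Proposition~\ref{P:injective}, the map is defined, is injective, and preserves Gelfand--Kirillov dimension, whether finite or not. It is surjective by Theorems~\ref{T:ideal} and~\ref{T:surjective}.
\end{proof}

\subsection{Some Consequences}

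\begin{corollary}
Suppose $A$ has no nonzero finite-dimensional modules. Then the simple $\fsl_n(A)$-modules of finite Gelfand--Kirillov dimension are in bijection with the simple modules of finite Gelfand--Kirillov dimension for the algebras $(S_p\wr A)\otimes(S_q\wr A^{\op})$, $p,q\geq0$. Each is bounded, of highest weight $p\varepsilon_1-q\varepsilon_n$.
\end{corollary}

\begin{proof}
The only cofinite ideal of $A$ is $A$, so the only cofinite ideal of $L$ is $L$. Thus every auxiliary action is trivial and every nonzero $W_{p,q}$-module is nondegenerate.
\end{proof}

\begin{corollary}
If $A$ satisfies a polynomial identity, then $\fsl_n(A)$ acts on every simple module of finite Gelfand--Kirillov dimension through a finite-dimensional Lie algebra.
\end{corollary}

\begin{proof}
By Regev's theorem on tensor products, $W_{p,q}$ satisfies a polynomial identity. Its image in $\End_\C(N)$, for a simple $(p,q)$-module $N$, is prime by Lemma~\ref{L:independent} and has center $\C$. By the Posner--Rowen theorem this image is finite-dimensional. So $N$ is degenerate unless $p=q=0$.
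\end{proof}

\begin{corollary}
Suppose $\GK A<\infty$. A simple $L$-module $M$ has finite Gelfand--Kirillov dimension if and only if the algebra $U(L)/\Ann M$ does.
\end{corollary}

\begin{proof}
If $M=T_{p,q}(N)$, then $U(L)/\Ann M$ is a subquotient of $M_n(A)^{\otimes p}\otimes M_n(A^{\op})^{\otimes q}\otimes U(\ff)$ for a finite-dimensional Lie algebra $\ff$. The converse is clear.
\end{proof}

\subsection{Sharpness of the Hypotheses}
We close with three examples. They show that polynomial growth and simplicity are needed, and that the auxiliary action cannot in general be split off as a tensor factor.

\begin{example}
By Section~\ref{SS:examples}, the derived affine Lie algebra of type $\mathrm{A}_{n-1}$ is a quotient of $\fsl_n(A)$ for a free algebra $A$. Its basic representation is simple and integrable, and its growth is at most $\exp(c\sqrt r)$. It has infinitely many weights, so Corollary~\ref{C:integrable} fails for subexponential growth. The level one quotient of the affine enveloping algebra is a domain, and it acts faithfully because it is simple \cite{BS}. So $E_{1n}(I)$ is not nilpotent for any cofinite $I$, and the module is not of the form $T_{p,q}(N)$.
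\end{example}

\begin{example}
Let $A=\C[t]$, and let $L$ act on $U(\fsl_n(\C))\otimes\C[t]$ by left multiplication. The submodule generated by $1$ has polynomial growth, and $E_{1n}(a)$ is injective on it for all $a\neq0$. So Theorem~\ref{T:ideal} fails for cyclic modules that are not simple.
\end{example}

\begin{example}
Let $D=\C\langle t,\partial\rangle$ be the Weyl algebra and let $A=D\times\C$. Let $X$ be a simple lowest weight Verma module for $\fsl_n(\C)$. It is free over $\C[e]$, where $e=E_{1n}$. Let $N$ be the twist of $\C[t]\otimes X$ by the automorphism $\exp(-\ad(t\otimes e))$ of $D\otimes U(\fsl_n(\C))$. Then $N$ is a simple nondegenerate $(1,0)$-module of polynomial growth. The element $\partial$ acts on it as $\partial+e$, so $N$ is free over $D$ and has no simple $D$-submodule. Hence $N$ is not the outer tensor product of a $D$-module and an $\fsl_n(\C)$-module.
\end{example}

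\begin{thebibliography}{99}

\bibitem{BMM} K.~I. Beidar, W.~S. Martindale III and A.~V. Mikhalev, \emph{Rings with generalized identities}, Marcel Dekker, 1996.

\bibitem{BM} S.~Berman and R.~V. Moody, \emph{Lie algebras graded by finite root systems and the intersection matrix algebras of Slodowy}, Invent. Math. \textbf{108} (1992).

\bibitem{BS} R.~Biswal and S.~J. Sierra, \emph{Ideals in enveloping algebras of affine Kac--Moody algebras}, arXiv:2112.08334.

\bibitem{CFK} V.~Chari, G.~Fourier and T.~Khandai, \emph{A categorical approach to Weyl modules}, Transform. Groups \textbf{15} (2010).

\bibitem{CGLMUW} V.~Chari, L.~Grimley, Z.~Lin, C.~R. Mangum, C.~Uhl and E.~Wilson, \emph{Schur--Weyl duality for toroidal algebras of type $A$}, arXiv:2407.08004.

\bibitem{CP} V.~Chari and A.~Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory \textbf{5} (2001).

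\bibitem{QT} \emph{Classification of integrable representations for extended affine Lie algebras coordinated by quantum tori}, preprint (2026), arXiv:2612.30013.

\bibitem{GS} Y.~Gao and S.~Shang, \emph{Universal coverings of Steinberg Lie algebras of small characteristic}, J. Algebra \textbf{311} (2007).

\bibitem{Gar} H.~Garland, \emph{The arithmetic theory of loop algebras}, J. Algebra \textbf{53} (1978).

\bibitem{GK} L.~Grimley and J.~R. Kujawa, \emph{Schur--Weyl equivalences for wreath product superalgebras}, arXiv:2509.18598.

\bibitem{Grz} P.~Grzeszczuk, \emph{On nilpotent derivations of semiprime rings}, J. Algebra \textbf{149} (1992).

\bibitem{Kap} I.~Kaplansky, \emph{On a problem of Kurosch and Jacobson}, Bull. Amer. Math. Soc. \textbf{52} (1946).

\bibitem{KL} C.~Kassel and J.-L. Loday, \emph{Extensions centrales d'alg\`ebres de Lie}, Ann. Inst. Fourier \textbf{32} (1982).

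\bibitem{Kh} V.~K. Kharchenko, \emph{Differential identities of prime rings}, Algebra and Logic \textbf{17} (1978).

\bibitem{Lau} M.~Lau, \emph{Classification of Harish-Chandra modules for current algebras}, Proc. Amer. Math. Soc. \textbf{146} (2018).

\bibitem{LM} M.~Lau and O.~Mathieu, \emph{Jordan algebras and weight modules}, preprint (2023).

\bibitem{Mal} B.~Malgrange, \emph{Le polyn\^ome de Bernstein d'une singularit\'e isol\'ee}, Lecture Notes in Math. \textbf{459}, Springer, 1975.

\bibitem{MNS} N.~Manning, E.~Neher and H.~Salmasian, \emph{Integrable representations of root-graded Lie algebras}, J. Algebra \textbf{500} (2018); arXiv:1509.06784.

\bibitem{NSS} E.~Neher, A.~Savage and P.~Senesi, \emph{Irreducible finite-dimensional representations of equivariant map algebras}, Trans. Amer. Math. Soc. \textbf{364} (2012).

\bibitem{Pas} D.~S. Passman, \emph{Prime ideals in enveloping rings}, Trans. Amer. Math. Soc. \textbf{302} (1987).

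\bibitem{PS} A.~V. Petukhov and S.~J. Sierra, \emph{Ideals in enveloping algebras of loop algebras}, arXiv:2610.22040.

\bibitem{Raz} Yu.~P. Razmyslov, \emph{Trace identities of full matrix algebras over a field of characteristic zero}, Math. USSR-Izv. \textbf{8} (1974).

\bibitem{Roby} N.~Roby, \emph{Lois polyn\^omes multiplicatives universelles}, C. R. Acad. Sci. Paris \textbf{290} (1980).

\bibitem{Sel} G.~B. Seligman, \emph{Rational constructions of modules for simple Lie algebras}, Contemp. Math. \textbf{5}, Amer. Math. Soc., 1981.

\bibitem{Zub} K.~A. Zubrilin, \emph{Algebras satisfying Capelli identities}, Sb. Math. \textbf{186} (1995).

\end{thebibliography}

\end{document}
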